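\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\X{\mathcal{X}}
\def\mcP{\mathcal{P}}
\def\mcO{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\ov#1{\overline{#1}}
\def\Pic{\operatorname{Pic}}
\def\Cl{\operatorname{Cl}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\rk{\operatorname{rk}}
\def\mob{\mathrm{mob}}
\def\red{\mathrm{red}}
\def\lra{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Mukai's program for du Val curves]{Mukai duality for polarised Halphen surfaces and Mukai's program for du Val curves}
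\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A du Val curve is a hyperplane section of a polarised Halphen surface, which is a rational surface with one elliptic singularity and a limit of K3 surfaces. We prove that Mukai duality holds for these singular surfaces. Each factorisation $g-1=rs$ with $r,s\geq2$ gives a moduli space of sheaves which is a rational surface with the same singularity and the same (twisted) derived category. For every smooth du Val curve of odd genus at least $11$, with very general base points, we identify the rank two dual with a Brill--Noether locus of the curve, and we recover the surface from that locus.
\end{abstract}

\maketitle

\section{Introduction.}

Let $C$ be a smooth complex curve of odd genus $g=2s+1$. In the moduli space of semistable rank two bundles on $C$ with canonical determinant, consider the Brill--Noether locus
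$$
M_C(2,K_C,s)=\{[E]\ |\ \det E=K_C\,,\ h^0(C,E)\geq s+2\}\,.
$$
Its expected dimension is negative for $s\geq7$. Mukai's program \cite{Mu3} predicts that, when $C$ lies on a K3 surface, this locus is nevertheless a surface, and that the K3 surface can be rebuilt from it. The program was carried out in \cite{Mu2} for $g=11$, then in \cite{ABS1} and \cite{Fe1}. Even genus is treated in \cite{Fe1,Fe2} by means of bundles of higher rank.

\begin{theorem}\label{K3}{\rm (Mukai; Arbarello, Bruno, Sernesi; Feyzbakhsh).}
Let $X$ be a K3 surface with $\Pic X=\ZZ\cdot[C]$, where $C$ is smooth of genus $2s+1\geq11$. Restriction to $C$ identifies the moduli space of stable sheaves on $X$ with Mukai vector $(2,[C],s)$ with $M_C(2,K_C,s)$, and $X$ is a (twisted) Fourier--Mukai partner of this locus.
\end{theorem}

The intrinsic counterpart of lying on a K3 surface is the non-surjectivity of the Gauss--Wahl map. By \cite{ABS2}, for Brill--Noether--Petri curves of genus $g\geq12$ this condition characterises the sections of K3 surfaces \emph{and of their limits}. The limits cannot be omitted, because of du Val curves. These are the plane curves of degree $3g$ with multiplicity $g$ at eight points and $g-1$ at a ninth. They are the hyperplane sections of a polarised Halphen surface $\ov S\subset\PP^g$. A general one is Brill--Noether--Petri \cite{ABFS} and, in odd genus $g>11$, lies on no K3 surface \cite{AB}.

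One is led to ask whether Mukai's program extends to these limits. A first case was settled in \cite{AB}.

\begin{theorem}\label{AB}{\rm (Arbarello, Bruno).}
If $g=2s+1>11$ and $\ov S$ is an unnodal polarised Halphen surface of index $s+1$, then $M_C(2,K_C,s)\cong\ov S$.
\end{theorem}

The hypothesis on the index means that $\ov S$ carries an elliptic pencil cutting a $g^1_{s+1}$ on $C$. All the bundles in the proof are built from this pencil. Hence Theorem \ref{AB} concerns only curves which are \emph{not} Brill--Noether general.

In this paper we treat the Brill--Noether general du Val curves. Throughout, the nine points lie on a smooth cubic and are $k$-general for every $k$ (see Section \ref{basic}). This holds for very general points, and for the explicit rational points of \cite{ABFS}. We write $H$ for the hyperplane class of $\ov S$ and $o$ for its singular point. Our first result is Mukai duality for $\ov S$.

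\begin{theorem}\label{dual}
Let $g-1=rs$ with $r,s\geq2$. Let $M_{r,s}$ be the moduli space, with its reduced structure, of semistable sheaves on $\ov S$ of rank $r$, determinant $H$ and Euler characteristic $r+s$.

{\rm i)} All these sheaves are reflexive and slope stable. Exactly one of them is not locally free.

{\rm ii)} There is a Brauer class $\beta$ on $M_{r,s}$, trivial if $r$ and $s$ are coprime, such that the twisted universal sheaf induces an equivalence
$$
D^b(M_{r,s},\beta)\cong D^b(\ov S)\,.
$$

{\rm iii)} $M_{r,s}$ is a normal surface with trivial canonical sheaf. It has a single singular point, analytically isomorphic to $(\ov S,o)$. Its minimal resolution is a blow-up of $\PP^2$ at ten, possibly infinitely near, points of a cubic isomorphic to the given one.
\end{theorem}

The main result is the following.

\begin{theorem}\label{main}
Let $g=2s+1\geq11$ and let $C$ be any smooth hyperplane section of $\ov S$. Every semistable rank two bundle on $C$ with canonical determinant and at least $s+2$ sections is stable and globally generated, and has exactly $s+2$ sections. Restriction to $C$ is an isomorphism
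$$
M_{2,s}\overset{\cong}\lra M_C(2,K_C,s)_{\red}\,.
$$
\end{theorem}

\begin{cor}\label{rebuild}
Under the same hypotheses, $\ov S$ is a (twisted) Fourier--Mukai partner of $M_C(2,K_C,s)_{\red}$. It is reconstructed from $C$ by deforming the bundles that the universal family defines on this locus.
\end{cor}

So Mukai's program holds, in every odd genus $g\geq 11$, for explicit curves defined over $\QQ$. The self-duality in Theorem \ref{AB} does not persist: for $s$ even and very general points, the Brill--Noether locus is not isomorphic to $\ov S$ (Remark \ref{noniso}).

Two things are not proved here. We do not show that the determinantal scheme structure of $M_C(2,K_C,s)$ is reduced. For $r>2$ we do not identify $M_{r,s}$ with a Brill--Noether locus, so the program for du Val curves of even genus remains open.

The proofs go as follows. The resolution of $\ov S$ has Picard number $11$, and the sheaves involved need not be perfect at $o$, so the wall-crossing of \cite{Fe1} is not directly available. We use instead the observation of \cite{ABFS} that $C$ has degree one on the cubic, while every moving curve has positive degree on it. Combined with the Grassmannian argument of Paranjape and Ramanan \cite{PR}, this bounds the sections of reflexive sheaves on $\ov S$ (Lemma \ref{PR}). Globally generated bundles on Halphen surfaces are also studied in \cite{Ar}. The bound determines the semistable sheaves on $\ov S$. We then smooth $\ov S$ inside a nonsingular threefold and use the method of Bridgeland and Maciocia \cite{BM} to obtain Theorem \ref{dual}. For Theorem \ref{main}, we attach to a bundle $E$ on $C$ a bundle of Lazarsfeld--Mukai type on $\ov S$. As in \cite{La}, it is not simple. Since its determinant has degree two on the cubic, it can break into two pieces only, and a numerical analysis shows that one of them extends $E$.

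\section{Halphen surfaces and du Val curves}

\subsection{Basic definitions.}\label{basic}
We use the notation of \cite{AB}. Let $S'$ be the blow-up of $\PP^2$ at nine points $p_1,\dots,p_9$ of a smooth cubic. Let $E_1,\dots,E_9$ be the exceptional curves and $J'\in|-K_{S'}|$ the proper transform of the cubic. The points are \emph{$k$-general for every $k$} if $S'$ has no $(-2)$-curves and $\mcO_{J'}(J')$ is not torsion. We assume this from now on. By \cite[Proposition 2.3]{ABFS}:
\be\label{nagata}
\text{an effective divisor $D$ on $S'$ with $D\cdot J'=0$ is a multiple of $J'$.}
\ee

Fix $g\geq5$. The du Val system $|gJ'+E_9|$ has one base point $p_{10}\in J'$. Let $S$ be the blow-up of $S'$ at $p_{10}$, let $E_{10}$ be the new exceptional curve and $J$ the proper transform of $J'$. On $S$ we have
$$
J'=J+E_{10}\,,\qquad K_S=-J\,,\qquad J^2=-1\,,\qquad F:=E_9-E_{10}\,,\qquad H:=gJ'+F\,.
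$$
The system $|H|$ contracts $J$ and maps $S$ onto the \emph{polarised Halphen surface} $\ov S\subset\PP^g$. This is a normal Gorenstein surface with
$$
\omega_{\ov S}\cong\mcO_{\ov S}\,,\qquad H^1(\mcO_{\ov S})=0\,,\qquad H^2=2g-2\,.
$$
Its only singular point $o$, the image of $J$, is simple elliptic of degree one, hence a hypersurface singularity. A smooth curve $C\in|H|$ avoids $o$, and $H|_C=K_C$. Unless otherwise indicated, sheaves and cohomology are on $\ov S$, and $\mcO=\mcO_{\ov S}$.

\subsection{Preliminary computations.}
Since $J^2=-1$, the class group $\Cl(\ov S)=\Pic(S)/\ZZ J$ can be identified with $J^\perp$. The classes $J'$ and $F$ lie in $J^\perp$, with $J'^2=0$, $J'\cdot F=1$ and $F^2=-2$. Thus every class is uniquely written as
$$
D=aJ'+bF+\alpha\,,\qquad \alpha\in\langle J,J',F\rangle^\perp\,.
$$
The last lattice is even and negative definite. We set
$$
b(D)=D\cdot J'=b\,,\qquad \deg D=D\cdot H=a+b(g-2)\,.
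$$
We put $\epsilon(D)=0$ if $\mcO_J(D)$ is trivial, and $\epsilon(D)=1$ otherwise. In $\Cl(\ov S)$ the class $J'$ is that of the curve $E_{10}$. Since $D+mJ$ has negative degree on $J$ for $m>0$, we have $H^0(\ov S,D)=H^0(S\setminus J,D)=H^0(S,D)$.

\begin{lem}\label{calcoli}
Let $D=aJ'+bF+\alpha$ be an effective class on $\ov S$.

{\rm i)} One has $b\geq0$. If $b=0$, the only member of $|D|$ is $aE_{10}$.

{\rm ii)} If $b=1$, then $h^0(D)-1\leq a+\alpha^2/2-\epsilon(D)$.

{\rm iii)} If $|D|$ has no fixed curves, then $\deg D\geq(g-1)b$.

\noindent Moreover:

{\rm iv)} $\epsilon(H+jJ')=1$ for $j\neq0$, and $\epsilon(H+\alpha)=1$ whenever $\alpha^2=-2$.
\end{lem}

\begin{proof}
i) The class $J'$ is nef, and by (\ref{nagata}) the only irreducible curves on $S$ orthogonal to it are $J$ and $E_{10}$.

ii) The sections of $D$ are the sections of $D'=aJ'+E_9+\alpha$ on $S'$ which vanish at $p_{10}$. Set $k=a+\alpha^2/2$, so that $D'\cdot J'=1$ and $D'^2=2k-1$. By (\ref{nagata}), an effective divisor on $S'$ of degree one on $J'$ is an irreducible curve plus a multiple of $J'$. By adjunction its square is at least $-1$. Hence $k\geq0$, and $D'-(k+1)J'$, which has square $-3$, is not effective. Restricting repeatedly to $J'$ gives
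$$
h^0(S',D')\leq k+1\,,\qquad h^0(S',D'-J')\leq k\,.
$$
If $\epsilon(D)=1$, then $\mcO_{J'}(D')\not\cong\mcO_{J'}(p_{10})$, so a section vanishing at $p_{10}$ vanishes on $J'$. This proves ii).

iii) Write $H=(g-1)J'+J+E_9$ and intersect with the proper transform of a general member of $|D|$.

iv) The first assertion holds because $\mcO_J(H)$ is trivial and $\mcO_J(J')$ is not torsion. For the second, regard $\alpha$ as a class on $S'$. By (\ref{nagata}), none of $\alpha$, $-\alpha$ and $\alpha-J'$ is effective. Since $\chi(S',\alpha-J')=0$, Serre duality gives $H^1(S',\alpha-J')=0$. If $\mcO_{J'}(\alpha)$ were trivial, its section would lift to $S'$, a contradiction.
\end{proof}

\subsection{Mobile sheaves.}
A reflexive sheaf $Q$ on $\ov S$ is maximal Cohen--Macaulay, and locally free away from $o$. We set
$$
e(Q)=h^0(Q)-\rk Q\,,\qquad b(Q)=b(\det Q)\,.
$$

\begin{defin}
A non-zero reflexive sheaf $Q$ is \emph{mobile} if it is generated by its sections outside a finite set and $\Hom(Q,\mcO)=0$.
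\end{defin}

The reflexive hull of a non-zero torsion free quotient of a mobile sheaf is mobile. If $Q$ is mobile, then
\be\label{positive}
e(Q)\geq1\,,\qquad b(Q)\geq1\,.
\ee
Indeed, $|\det Q|$ has no fixed curves, so $b(Q)=0$ would force $\det Q$ to be trivial, by Lemma \ref{calcoli} i). In that case, and also if $e(Q)=0$, suitable sections would trivialise $Q$.

Let $Q$ be any reflexive sheaf, and let $Q^0\subset Q$ be the reflexive hull of the subsheaf generated by $H^0(Q)$. A non-zero map $Q^0\to\mcO$ sends some section to a non-zero constant, so it splits. Therefore $Q^0=\mcO^k\oplus Q^{\mob}$, where $Q^{\mob}$ is mobile or zero, and
\be\label{mobpart}
e(Q^{\mob})=e(Q^0)\geq e(Q)\,.
\ee
In particular, $Q$ has a mobile subsheaf as soon as $e(Q)>0$.

\begin{lem}\label{PR}
Let $Q$ be mobile, with $\det Q=D=aJ'+F+\alpha$. Then $Q$ has no mobile subsheaf of smaller rank, and
$$
\rk Q\cdot e(Q)\leq a+\alpha^2/2-\epsilon(D)\,.
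$$
\end{lem}

\begin{proof}
Suppose $N\subset Q$ is mobile of smaller rank, with saturation $\ov N$. Then $Q'=(Q/\ov N)^{\vee\vee}$ is mobile and $\det Q-\det N-\det Q'$ is effective. By (\ref{positive}) we get $b(Q)\geq2$, a contradiction.

Set $r=\rk Q$. By (\ref{mobpart}), it follows that any $r$ independent sections of $Q$ generate a subsheaf of rank $r$. So the kernel of $\bigwedge^rH^0(Q)\to H^0(D)$ contains no non-zero decomposable vector. The resulting projection of the Grassmannian $G(r,H^0(Q))$ to $|D|$ is then a finite morphism. Hence $r\cdot e(Q)\leq h^0(D)-1$, and we apply Lemma \ref{calcoli} ii).
\end{proof}

\section{The Mukai duals of a polarised Halphen surface}

In this section $g-1=rs$, with $r,s\geq2$.

\subsection{Stable sheaves on $\ov S$.}

\begin{prop}\label{sheaves}
For a torsion free sheaf $\E$ of rank $r$ and determinant $H$ the following are equivalent:

{\rm a)} $\E$ is mobile and $h^0(\E)=r+s$;

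{\rm b)} $\E$ is Gieseker semistable and $\chi(\E)=r+s$.

\noindent Such a sheaf is slope stable, and $h^1(\E)=h^2(\E)=0$.
\end{prop}

\begin{proof}
The slope of $\E$ is $2s$. Assume a), and let $N\subset\E$ be saturated of rank $k$, with $0<k<r$. By Lemma \ref{PR} and (\ref{mobpart}) we have $h^0(N)\leq k$. So $Q=(\E/N)^{\vee\vee}$ is mobile, with $e(Q)\geq s$. If $b(Q)\geq2$, then $\deg Q\geq2rs$ by Lemma \ref{calcoli} iii). If $b(Q)=1$, Lemma \ref{PR} gives
$$
\deg Q\geq(r-k)s+g-2=(2r-k)s-1\,.
$$
In both cases $\deg Q>2s(r-k)$, so $\E$ is slope stable.

By Serre duality, $H^2(\E)^\vee=\Hom(\E,\mcO)=0$ and $H^1(\E)^\vee=\Ext^1(\E,\mcO)$. As $H^1(\mcO)=0$, a non-split extension of $\E$ by $\mcO$ would be mobile, of rank $r+1$ and determinant $H$, with $e=s$. Lemma \ref{PR} would give $(r+1)s\leq g$, which is false. So $h^1(\E)=0$, and b) holds.

Now assume b). Semistability gives $h^2(\E)=h^2(\E^{\vee\vee})=0$, so $h^0(\E)\geq r+s$. Let $N=(\E^{\vee\vee})^{\mob}$ and $k=\rk N$. Then $e(N)\geq s$ and $\deg N\leq2ks$.

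Suppose $k<r$. Then $b(N)=1$ by Lemma \ref{calcoli} iii), and Lemma \ref{PR} gives
$$
ks\leq\deg N-(g-2)\leq 2ks-rs+1\,.
$$
That is, $(r-k)s\leq1$, which is impossible. So $k=r$. The class $H-\det N$ is effective and $b(N)\geq1$, hence $\det N=H-jJ'$ with $j\geq0$. If $j>0$, Lemmas \ref{PR} and \ref{calcoli} iv) give $rs\leq g-j-1$, which is false. Therefore $N=\E^{\vee\vee}$. Since $r\cdot e(N)\leq g$, we get $h^0(N)=r+s$. Finally $\chi(N)\leq r+s=\chi(\E)$, so $\E=N$.
\end{proof}

\subsection{A smoothing of $\ov S$.}
It is shown in \cite{ABS2} that $\ov S$ is a limit of K3 surfaces. We need a nonsingular total space.

\begin{lem}\label{smoothing}
There is a polarised flat family $\X\to(T,t_0)$ over a smooth affine curve, with central fibre $(\ov S,H)$, such that $\X$ is nonsingular, $\omega_\X$ is trivial, and the other fibres are smooth K3 surfaces.
\end{lem}

\begin{proof}
Let $0\to\mcO\to\A\to T_{\ov S}\to0$ be the Atiyah extension of $H$. The obstructions to extending a deformation of $(\ov S,o)$ to a deformation of $(\ov S,H)$ lie in $H^2(\A)=\Hom(\A,\mcO)^\vee$. We show that this group vanishes.

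A map $\A\to\mcO$ which is non-zero on the subsheaf $\mcO$ gives a connection on $H$ over $\ov S\setminus\{o\}$. This is impossible, since $\deg H|_C\neq0$. A map vanishing on $\mcO$ is a $1$-form on $\ov S\setminus\{o\}$, or equivalently a vector field, since $\omega_{\ov S}$ is trivial. Such a field extends to $\ov S$ and lifts to the minimal resolution $S$. It then descends to a vector field on $\PP^2$ vanishing at $p_1,\dots,p_9$. No three of these points are collinear, so the field is zero.

Let $f=0$ be a local equation of $(\ov S,o)$. The smoothing $f=t$ has nonsingular total space, and it extends to a formal polarised deformation of $\ov S$. We algebraise this by the theorems of Grothendieck and Artin, and shrink the base. The remaining assertions follow from $\omega_{\ov S}\cong\mcO$ and $H^1(\mcO)=0$.
\end{proof}

For $t\neq t_0$, the Mukai vector $v=(r,H,s)$ on $X_t$ is isotropic, and semistable sheaves with this vector exist \cite[Chapter 10, Theorem 2.7]{Hu}. Take the closure of their locus in the relative moduli space of semistable sheaves \cite{Si}. Let $\M$ be a component of this closure dominating $T$, with its reduced structure, and let $M$ be its fibre over $t_0$.

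The sheaves parametrised by $M$ have determinant $H$. Indeed, in a one-parameter family the determinant differs from $H$ by a multiple of the central fibre, which is integral and principal. By Proposition \ref{sheaves} these sheaves are stable. After shrinking $T$, all sheaves parametrised by $\M$ are stable. By \cite{Mu1}, the fibres of $\M$ over $t\neq t_0$ are then K3 surfaces. Thus $\M$ is an integral threefold, projective and flat over $T$.

As in \cite{Ca}, there are a Brauer class $\beta$ on $\M$ and a $\beta^{-1}$-twisted universal sheaf $\mcP$ on $\M\times_T\X$. We write $\E_y$ for the sheaf corresponding to $y\in\M$.

\subsection{The Fourier--Mukai transform.}

\begin{prop}\label{FM}
The threefold $\M$ is nonsingular, and $\mcP$ induces equivalences
$$
\Phi:D^b(\M,\beta)\lra D^b(\X)\,,\qquad \Phi_0:D^b(M,\beta)\lra D^b(\ov S)\,.
$$
\end{prop}

\begin{proof}
We follow the proof of \cite[Theorem 6.1]{BM}. There the varieties are projective and $\beta$ is trivial, so we go through the steps. Two consequences of the intersection theorem are used (\cite[Corollaries 5.5 and 5.6]{BM}, completed by \cite{BI}).

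(1) Every component of the support of a non-zero perfect complex has codimension at most the homological dimension of the complex.

(2) Let a complex of free modules in homological degrees $0,\dots,d$, over a local $\CC$-algebra of dimension $d$, have homology of finite length. If its $H_0$ is the residue field, then the ring is regular and the complex resolves that field.

Since $\X$ is nonsingular and $\mcP$ is flat over $\M$, with support proper over both factors, $\Phi$ has a left adjoint $\Psi$. The kernel of $\Psi\Phi$ is a complex on $\M\times\M$ whose derived fibre at $(y,y')$ is dual to $R\Hom_\X(\E_y,\E_{y'})$. For $y\neq y'$, stability and Serre duality give $\Hom=\Ext^3=0$. So, off the diagonal, the kernel has homological dimension at most one. It is supported on $\M\times_T\M$, which has codimension two. By (1), it vanishes off the diagonal.

Thus $\Psi\Phi\mcO_y$ is supported at $y$ and has homological dimension at most three. The sheaf $\E_y$ is simple, and the Kodaira--Spencer map $T_y\M\to\Ext^1_\X(\E_y,\E_y)$ is injective. Applying $\Hom(-,\mcO_y)$ to the counit $\Psi\Phi\mcO_y\to\mcO_y$, we deduce that the counit is an isomorphism on $H_0$. By (2), $\M$ is nonsingular at $y$ and the counit is an isomorphism. These verifications are \'etale local on $\M$, so they are not affected by $\beta$. Hence $\Phi$ is fully faithful.

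As $\omega_\X$ is trivial, the left and right adjoints of $\Phi$ differ by a line bundle on $\M$. So the left and right orthogonals of the image of $\Phi$ coincide. Since $\X$ is connected, $D^b(\X)$ is indecomposable, and $\Phi$ is an equivalence.

Finally, $\Phi$ and its adjoints are given by kernels on $\M\times_T\X$, and both $\M$ and $\X$ are flat over $T$. By base change, these functors commute with direct image from the central fibres. That direct image detects isomorphisms and boundedness, so $\Phi_0$ is an equivalence as well.
\end{proof}

In particular, for $y,y'\in M$ and all $i$,
\be\label{ext}
\Ext^i_{\ov S}(\E_y,\E_{y'})\cong\Ext^i_M(\mcO_y,\mcO_{y'})\,.
\ee

\subsection{The singular point of the dual surface.}

\begin{proof}[Proof of Theorem \ref{dual}]
We first describe $M$, and then show that $M=M_{r,s}$.

Two non-free maximal Cohen--Macaulay modules over a hypersurface ring have non-zero $\Ext^i$ for infinitely many $i$ \cite{AvB}. For $i\geq3$, the left hand side of (\ref{ext}) is the local $\Ext^i$ at $o$. Taking $y=y'$, we see that $y$ is a singular point of $M$ if and only if $\E_y$ is not locally free. Taking $y\neq y'$, we see that there is at most one such point. There is at least one, because $\Phi_0^{-1}\mcO_o$ has infinitely many non-zero self-extension groups. Call this point $y_0$.

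The surface $M$ is a Cartier divisor in the nonsingular threefold $\M$, it is connected, and it has one singular point. So it is normal and integral. The bundle $\omega_\M$ is trivial on the general fibre, and $M$ is integral and principal, so $\omega_M$ is trivial. By flatness, $\chi(\mcO_M)=2$.

The perfect complexes are the objects $A$ such that $\Ext^*(A,B)$ is bounded for every $B$. Hence $\Phi_0$ preserves them and induces an equivalence of dg singularity categories. Up to direct summands, these are the singularity categories of the completed local rings at $y_0$ and at $o$ \cite{Or}. The class $\beta$ plays no role here, being trivial on the completed ring. By a theorem of Hua and Keller \cite[Theorem 5.9]{HK}, a complete isolated hypersurface singularity of given dimension is determined by its dg singularity category. Therefore $(M,y_0)\cong(\ov S,o)$.

The minimal resolution $\widetilde M$ thus contains a smooth anticanonical curve isomorphic to $J$, and it has $K^2=-1$ and $\chi(\mcO_{\widetilde M})=1$. So it is rational. By adjunction, its smooth rational curves have square at least $-2$. Hence it is a blow-up of $\PP^2$ at ten points of a cubic isomorphic to $J$.

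Now let $\E$ be any sheaf as in Proposition \ref{sheaves}, and suppose it is not one of the $\E_y$. For $y\neq y_0$ the sheaf $\E_y$ is locally free, so stability and Serre duality give
$$
\Hom(\E_y,\E)=\Ext^2(\E_y,\E)=0\,.
$$
The sheaves $\E$ and $\E_y$ have the same rank, determinant and Euler characteristic. Their classes in the Grothendieck group of coherent sheaves therefore differ by a zero-cycle of degree zero. Hence $\chi(\E_y,\E)=\chi(\E_y,\E_y)=0$, and $\Ext^1(\E_y,\E)=0$ too.

It follows that the non-zero complex $A=\Phi_0^{-1}\E$ is supported at $y_0$. Let $i\leq i'$ be the lowest and highest degrees of its cohomology. There are non-zero maps $\mcO_{y_0}[-i]\to A$ and $A\to\mcO_{y_0}[-i']$. So $\Ext^i(\E_{y_0},\E)\neq0$ and $\Ext^{-i'}(\E,\E_{y_0})\neq0$. This forces $i=i'=0$, and then $\E\cong\E_{y_0}$ by stability, a contradiction. Thus $M=M_{r,s}$.

Lastly, the spaces $H^0(\E_y)$, and the fibres of $\E_y$ at a fixed smooth point, form twisted vector bundles on $M$ of ranks $r+s$ and $r$. So the restriction of $\beta$ to $M$ is killed by $\gcd(r,s)$.
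\end{proof}

\begin{rem}\label{noniso}
Suppose $m=\gcd(r,s)>1$ and the nine points are very general. Then $M_{r,s}\not\cong\ov S$. Indeed, restriction to $J$ is injective on the classes $aJ'+\alpha$, so $\Pic\ov S=\ZZ\cdot H$, with $H^2=2rs$. On the other hand, by \cite{Mu1} the second cohomology of a general fibre of $\M$ is $v^\perp/\ZZ v$. It contains the monodromy invariant algebraic class $\frac1m(-r,0,s)$, of square $2rs/m^2$. By Tsen's theorem this class comes from a line bundle on the generic fibre, which extends to the nonsingular threefold $\M$. So $M_{r,s}$ carries a line bundle of square $2rs/m^2$.
\end{rem}

\section{Brill--Noether loci on du Val curves of odd genus}

From now on $g=2s+1$ with $s\geq5$, $M=M_{2,s}$, and $C\in|H|$ is any smooth curve.

\subsection{Line bundles on $C$.}
We need the following form of Brill--Noether generality (cf. \cite{ABFS}).

\begin{lem}\label{BN}
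If $A$ is a line bundle on $C$ with $\deg A\leq g-1$, then $h^0(A)<s$.
\end{lem}

\begin{proof}
We may assume that $A$ is base point free with $h^0(A)\geq2$. Then $h^1(A)\geq h^0(A)$. The dual $Q$ of the kernel of $H^0(A)\otimes\mcO\to A$ sits in an exact sequence
$$
0\lra H^0(A)^\vee\otimes\mcO\lra Q\lra K_C\otimes A^{-1}\lra0\,.
$$
It is mobile, with $\det Q=H$ and $e(Q)=h^1(A)$. By Lemma \ref{PR}, $h^0(A)^2\leq g<s^2$.
\end{proof}

\subsection{Extending rank two bundles to $\ov S$.}

\begin{prop}\label{surj}
Let $E$ be a semistable rank two bundle on $C$ with $\det E=K_C$ and $n=h^0(E)\geq s+2$. Then $n=s+2$, the bundle $E$ is globally generated, and $E\cong\E|_C$ for some $[\E]\in M$.
\end{prop}

\begin{proof}
{\bf Step 1. The bundle $G$.}
Set $V=H^0(E)$ and let $E'\subset E$ be the subsheaf generated by $V$. By semistability and Lemma \ref{BN}, $E'$ has rank two. Write $\deg E'=2g-2-t$, with $t\geq0$, and set $E''=E'^\vee\otimes K_C\supset E$. Define a vector bundle $G$ on $\ov S$ by the mutually dual sequences
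\be\label{LM}
\aligned
&0\lra G^\vee\lra V\otimes\mcO\lra E'\lra0\,,\\
&0\lra V^\vee\otimes\mcO\lra G\lra E''\lra0\,.
\endaligned
\ee
We have $H^0(G^\vee)=0$, the bundle $E''$ is generically generated by its sections, and $h^0(E'')=h^1(E')=n+t$. Since $H^1(\mcO)=0$, it follows that $G$ is mobile, with
$$
\rk G=n\,,\qquad\det G=2H\,,\qquad e(G)=n+t\,.
$$
From (\ref{LM}) we get $\chi(G)=2n+t$, and
$$
\chi(G^\vee\otimes G)=n\chi(G)-\chi(G|_C\otimes E')=2n(n+t)-16s\geq2(s-2)^2>2\,.
$$
By Serre duality, $G$ is not simple. Subtracting an eigenvalue from a non-scalar endomorphism, we obtain $\phi:G\to G$ with $\phi\neq0$ and $\det\phi=0$.

{\bf Step 2. The basic inequalities.}
Let $N\subset G$ be mobile of rank $r_1<n$, with saturation $\ov N$. The sheaf $\ov N^0$ contains $N$ and has the same rank, so it is mobile. We always replace $N$ by $\ov N^0$, so that $H^0(N)=H^0(\ov N)$. The sheaf $Q=(G/\ov N)^{\vee\vee}$ is mobile of rank $r_2=n-r_1$. Setting $e_1=e(N)$ and $e_2=e(Q)$, we have
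\be\label{sum}
e_1+e_2\geq n+t\,,\qquad e_1,e_2\geq1\,.
\ee
The class $2H-\det N-\det Q$ is effective and $b(2H)=2$. By (\ref{positive}) and Lemma \ref{calcoli} i),
$$
\det N=a_1J'+F+\alpha\,,\qquad\det Q=a_2J'+F-\alpha\,,\qquad a_1+a_2\leq2g\,.
$$
Lemma \ref{PR} now gives
\be\label{first}
r_1e_1\leq a_1+\alpha^2/2-\epsilon(\det N)\,,
\ee
and the analogous bound for $Q$. Adding the two,
\be\label{total}
r_1e_1+r_2e_2\leq2g=4s+2\,.
\ee
Equality in (\ref{total}) forces $\alpha=0$ and $\epsilon(\det N)=0$, hence $\det N=H$ by Lemma \ref{calcoli} iv).

{\bf Step 3. There is a mobile subsheaf of rank at most three.}
Let $I$ be the reflexive hull of the image of $\phi$. It is a mobile subsheaf of $G$, and we apply Step 2 to it. If $r_1,r_2\geq4$, then $r_1e_1+r_2e_2\geq4n>4s+2$, against (\ref{total}). If $r_1\leq3$, we are done. If $r_2\leq3$, then $r_1\geq s-1$, so
$$
e(I)\leq e_1\leq\frac{4s+2}{s-1}<n\,.
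$$
The kernel of $\phi$ has rank $r_2$, and at least $2n+t-r_1-e(I)>r_2$ sections. By (\ref{mobpart}) it contains a mobile subsheaf.

Fix a mobile $N\subset G$ with $r_1\leq3$. Since $\Hom(N,\mcO)=0$, the induced map
$$
u:N|_C\lra E''
$$
is non-zero. Recall that $\deg N|_C=a_1+g-2$.

{\bf Step 4. The rank is two.}
Suppose $r_1=1$. By the semistability of $E$, every line bundle quotient of $E'$ has degree at least $g-1-t$. So line subbundles of $E''$ have degree at most $g-1+t$, and $a_1\leq1+t$. By (\ref{first}) and (\ref{sum}), $e_2\geq n-1$. Then (\ref{total}) gives $(s+1)^2\leq4s+2$, which is false.

Suppose $r_1=3$. By (\ref{sum}),
$$
3e_1+(n-3)e_2\geq3(n+t)+(n-6)e_2\geq4n-6\geq4s+2\,.
$$
So equality holds here and in (\ref{total}). Thus $e_2=1$, $e_1=s+1$ and $\det N=H$. But then (\ref{first}) reads $3(s+1)\leq2s+1$, which is false. Therefore $r_1=2$.

{\bf Step 5. The sheaf $N$ extends $E$.}
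We claim that
\be\label{a1}
a_1\leq g+t\,.
\ee
If $u$ has rank two, this follows by comparing degrees. If $u$ has rank one, then $N_0=N\cap(V^\vee\otimes\mcO)$ has rank two and determinant $\det N-H$. As $N_0$ lies in a trivial bundle, the class $H-\det N$ is effective, and $a_1\leq g$ by Lemma \ref{calcoli} i).

By (\ref{first}) and (\ref{a1}) we have $2e_1\leq g+t$, so $e_2\geq2$ by (\ref{sum}). If $e_2\geq3$, then
$$
2e_1+(n-2)e_2\geq2n+3(n-4)\geq5s-2>4s+2\,,
$$
against (\ref{total}). So $e_2=2$, and
\be\label{chain}
2(n-2+t)\leq2e_1\leq a_1+\alpha^2/2-\epsilon(\det N)\leq2s+1+t\,.
\ee
Hence $n=s+2$ and $t\leq1$. If $t=1$, equality holds throughout, so $\det N=H+J'$ and $\epsilon(\det N)=0$. This contradicts Lemma \ref{calcoli} iv). Thus $t=0$, that is, $E'=E=E''$ is globally generated, and $e_1=s$.

Now (\ref{a1}) and (\ref{chain}) leave three possibilities: $\det N=H$; or $\det N=H-J'$; or $\det N=H+\alpha$ with $\alpha^2=-2$. In the last two, (\ref{chain}) requires $\epsilon(\det N)=0$, which is excluded by Lemma \ref{calcoli} iv). So $\det N=H$, and $[N]\in M$ by Proposition \ref{sheaves}.

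If $u$ had rank one, $N_0\subset V^\vee\otimes\mcO$ would have trivial determinant. Projection to two suitable coordinates would then give $N_0\cong\mcO^2$. The image of $u$ would be a line bundle in $E$ with at least $s$ sections, against Lemma \ref{BN}. Hence $u$ has rank two. Since $N|_C$ and $E$ have the same degree, $u$ is an isomorphism.
\end{proof}

\subsection{The restriction morphism.}

\begin{lem}\label{stable}
For $[\E]\in M$, the bundle $\E|_C$ is stable and $H^0(\E)\to H^0(\E|_C)$ is an isomorphism.
\end{lem}

\begin{proof}
Suppose $\E|_C$ has a line bundle quotient $A$ of degree at most $g-1$. The kernel $N$ of $\E\to A$ is reflexive of rank two, with trivial determinant. By Lemma \ref{BN} it has $h^0(N)\geq3$, so it contains a mobile subsheaf. This subsheaf cannot have rank two, by (\ref{positive}) and Lemma \ref{calcoli} i). It cannot have rank one, by Lemma \ref{PR} applied to $\E$. Hence $\E|_C$ is stable.

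The map on sections is injective, because $\E(-H)$ is stable of negative slope. It is surjective by Proposition \ref{surj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{stable}, restriction defines a morphism $\sigma$ from $M$ to the moduli space of stable bundles on $C$. By Proposition \ref{surj}, its image is $M_C(2,K_C,s)$. Since $M$ is projective and reduced, it remains to show that $\sigma$ is injective on points and on tangent vectors.

Let $[\E]\in M$ and $E=\E|_C$. Let $G$ be the bundle (\ref{LM}), which depends only on $E$. Since $H^0(\E)=H^0(E)$, evaluation of sections gives a map
$$
G^\vee\lra\ker(\E\to E)=\E(-H)\,.
$$
Let $U\subset\ov S\setminus\{o\}$ be the open set where $\E$ is globally generated. It has finite complement, and the map is surjective over it. Dualising, $\E^\vee(H)\cong\E$ becomes a subbundle of $G$ over $U$. The quotient extends to a mobile sheaf $Q$ of rank $s$ and determinant $H$. By Lemma \ref{PR},
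\be\label{hom}
\Hom(\E',Q)=0\qquad\text{for every }[\E']\in M\,,
\ee
since the image of a non-zero map would give a mobile subsheaf of $Q$ of rank at most $2<s$.

If $\E'|_C\cong E$, then $\E'$ also embeds in $G$. By (\ref{hom}) it is contained in $\E$, and so $\E'\cong\E$ by stability. Thus $\sigma$ is injective.

Next, let $\E_1$ and $\E_2$ be first order deformations of $\E$ restricting to the same deformation $\widetilde E$ of $E$. As $H^1(\E)=0$, the modules $H^0(\E_i)$ are free of rank $s+2$ over the dual numbers. They inject into $H^0(\widetilde E)$, which has length at most $2(s+2)$, so both are equal to it. The construction above therefore applies in families. It exhibits $\E_1^\vee(H)$ and $\E_2^\vee(H)$, over $U$, as subbundles of one and the same deformation of $G$, both lifting $\E^\vee(H)$. Two such lifts differ by an element of $\Hom(\E|_U,Q|_U)=\Hom(\E,Q)$, which is zero by (\ref{hom}). So $\E_1$ and $\E_2$ are isomorphic deformations over $U$. Since $\E$ has depth two, they are isomorphic over $\ov S$.
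\end{proof}

\subsection{Reconstructing the surface.}

\begin{proof}[Proof of Corollary \ref{rebuild}]
The first assertion follows from Theorems \ref{dual} and \ref{main}. For the second, identify $M$ with $M_C(2,K_C,s)_{\red}$. For $x\in\ov S\setminus\{o\}$, let $\mcP_x$ be the restriction of $\mcP$ to $M\times\{x\}$. It is a twisted vector bundle of rank two, and $\Phi_0^{-1}\mcO_x\cong\mcP_x^\vee[2]$.

Since $\Phi_0$ is an equivalence, the bundles $\mcP_x$ are simple and pairwise non-isomorphic, and the Kodaira--Spencer maps $T_x\ov S\to\Ext^1_M(\mcP_x,\mcP_x)$ are isomorphisms. So $x\mapsto\mcP_x$ is an open immersion of $\ov S\setminus\{o\}$ into the moduli space of simple twisted bundles on $M$.

By Theorem \ref{main}, the restriction of $\mcP$ to $M\times C$ is the twisted universal bundle of the Brill--Noether locus. Up to tensoring with line bundles, it depends only on $C$. Hence $C$ determines its own embedding in that moduli space, and so it determines the formal neighbourhood $\widehat S$ of $C$ in $\ov S$.

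Finally, $\ov S$ is Cohen--Macaulay, so $H^0(\mcO(-kH))=H^1(\mcO(-kH))=0$ for $k\gg0$. Therefore $H^0(\ov S,\mcO(mC))=H^0(\widehat S,\mcO(mC))$ for all $m$, and
$$
\ov S=\operatorname{Proj}\ \bigoplus_{m\geq0}H^0(\widehat S,\mcO(mC))\,.\qedhere
$$
\end{proof}

\end{document}
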